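\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W^{\min}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\title[Minimal presentations for Chow rings]{Minimal presentations for the integral Chow rings of moduli of Weierstrass fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning, Di Lorenzo and Inchiostro presented the integral Chow ring of the stack $\cW_N$ of minimal Weierstrass fibrations over $\bP^1$ by $\binom{N+2}{2}$ relations, in characteristic $p\neq2,3$. We find a minimal presentation for every $N\geq2$ over every such field. Two relations suffice unless $p$ divides an explicit integer $D_N$. In that case exactly one more is needed, and it is missing from the earlier presentation. We also give a presentation with nine relations in characteristic $3$, and we compute the ring with $2$ inverted in characteristic $2$.
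\end{abstract}

\maketitle

\section{Introduction}

The theory of Totaro \cite{To} and Edidin--Graham \cite{EG} attaches a Chow ring with integer coefficients to every smooth quotient stack. If the stack is obtained by deleting a discriminant from a representation, the standard method produces several relations for each stratum of the discriminant. Deciding which of them are needed is a separate problem. For hyperelliptic curves of even genus, Edidin and Fulghesu showed that two are enough, in characteristic zero or large characteristic \cite{EF}. For rational curves of odd degree in projective space, Cavalieri and Fulghesu conjectured that each prime factor of the degree contributes a further relation \cite{CF}.

Here we solve this problem for the stacks $\cW_N$ of minimal Weierstrass fibrations $f:X\to\bP^1$ with fundamental invariant $\deg(R^1f_*\mathcal O_X)^\vee=N$; see \cite{PS}. Canning and Kong proved that for $N\geq2$ the rational Chow ring has two relations, of degrees $9$ and $10$ \cite{CK}. Canning, Di Lorenzo and Inchiostro gave an integral presentation with $\binom{N+2}{2}$ relations, of degrees up to $10N$ \cite[Theorem 1.1]{CDI}. Both papers assume that the characteristic is not $2$ or $3$. For $N=1$ the three relations of \cite{CDI} are already minimal, so we assume $N\geq2$ throughout.

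To state the results, equip $S=\bZ[\lambda,\psi]$ with the involution and the difference operator
\[
\bar\lambda=\lambda+N\psi,\qquad \bar\psi=-\psi,\qquad \partial g=(\bar g-g)/\psi .
\]
\begin{itemize}
\item For $N$ odd, put $h=\lambda+\frac{N-1}{2}\psi$, $c_1=h+\bar h$, $c_2=h\bar h$, and $R=R_0=\bZ[c_1,c_2]$.
\item For $N$ even, put $h=-\psi$, $\tau_1=\lambda+\frac N2\psi$, $c_2=-\psi^2$, $R_0=\bZ[\tau_1,c_2]$, and $R=R_0[c_3]/(2c_3)$.
\end{itemize}
In both cases $R_0$ is the ring of invariants of $S$, so $\partial$ takes values in $R_0\subset R$. The generators of $R$ are the Chern classes used in \cite{CDI}. Set
\[
[n]_d=\prod_{0\le i<\min(n,\,dN+1)}(d\lambda+i\psi),\qquad F=[4]_4[6]_6,\qquad r_9=\partial F,\qquad r_{10}=\partial(hF),
\]
\[
\varphi_5=\tfrac15\partial([5]_4[10]_6),\qquad \varphi_p=\tfrac1p\partial([p]_4[p]_6)\quad(7\le p\le 6N),\qquad
D_N=\prod_{\substack{0\le s\le16\\ \gcd(s,6)>1}}(12N-s).
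\]
Every prime factor of $D_N$ is at most $6N$. The main theorem reads as follows.

\begin{theorem}\label{main}
Let $N\geq2$, and let the ground field have characteristic $p\neq2,3$.
\begin{enumerate}
\item If $p=0$ or $p\nmid D_N$, then $\ch^*(\cW_N)\simeq R/(r_9,r_{10})$.
\item If $p\mid D_N$, then $\ch^*(\cW_N)\simeq R/(r_9,r_{10},\varphi_p)$.
\end{enumerate}
In neither case can the ideal be generated by fewer homogeneous elements.
\end{theorem}

So in case (1) the two relations of Canning and Kong present the integral ring. The relation $\varphi_p$ comes from fibrations that fail to be minimal at an inseparable point. It is not in the ideal of \cite{CDI}, whose theorem therefore needs the hypothesis $p\nmid D_N$ (Remark \ref{rmk:CDI}). The primes $5$ and $7$ divide every $D_N$.

The method also reaches the two characteristics that were previously excluded. Put
\[
e_d=[dN+1]_d,\qquad [n]'=\prod_{0\le i<n,\ 3\nmid i}(6\lambda+i\psi),\qquad P_n=[n]_2[n]_4[n]',\qquad F_1=\tfrac13(\lambda+\psi)^2F .
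\]

\begin{theorem}\label{small}
Let $N\geq2$.
\begin{enumerate}
\item In characteristic $3$, the ring $\ch^*(\cW_N)$ is the quotient of $R$ by
\[
r_9,\quad r_{10},\quad e_2e_4,\quad \partial F_1,\quad \partial(\lambda F_1),\quad \partial(h\lambda F_1),\quad \tfrac13\partial P_6,\quad \partial(hP_6),\quad \tfrac19\partial P_9 .
\]
\item In characteristic $2$, we have $\ch^*(\cW_N)[\frac12]\simeq R[\frac12]/(r_9,r_{10},e_1e_3)$.
\end{enumerate}
Over an arbitrary field of characteristic $p>0$, the classes $r_9,r_{10}$ generate the ideal of relations if and only if $p\nmid D_N$.
\end{theorem}

We do not determine the $2$-primary part of the ring in characteristic $2$, and we do not claim that the list in characteristic $3$ is minimal.

The stack $\cW_2$ parametrizes Weierstrass models of elliptic K3 surfaces. For it, Theorem \ref{main} takes the following form, which corrects \cite[Theorem 1.2(2)]{CDI} (Remark \ref{rmk:K3}).

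\begin{theorem}\label{K3}
If $p=0$ or $p\geq13$, then $\ch^*(\cW_2)\simeq\bZ[\tau_1,c_2,c_3]/(2c_3,r_9,r_{10})$, with
\begin{align*}
r_9&=1152(691c_2^4\tau_1-38005c_2^3\tau_1^3+309568c_2^2\tau_1^5-497520c_2\tau_1^7+124416\tau_1^9),\\
r_{10}&=-1152(30c_2^5-6811c_2^4\tau_1^2+133495c_2^3\tau_1^4-481528c_2^2\tau_1^6+327600c_2\tau_1^8-20736\tau_1^{10}).
\end{align*}
This ring has $\ell$-torsion exactly for the primes $\ell\le19$. For $p=5,7,11$ one more relation is needed, of degree $14,13,19$ respectively.
\end{theorem}

The quotient presentation and the families $Z_k$ below come from \cite{CDI} when $p\neq2,3$. The use of envelopes in such computations goes back to Vistoli \cite{Vi}. We borrow from \cite{EF} the device of ordering the points of a divisor and dividing by a factorial. Our reduction to divisors whose degree is divisible by a given prime is close to the reduction to prime powers in \cite{CF}. The main new step is to read the localization formula modulo $F$, where only one fixed point survives. Membership in $(r_9,r_{10})$ then becomes a divisibility question for a product of linear forms.

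\subsection*{Structure of the paper}
Section \ref{moduli} describes the stack in every characteristic, and Section \ref{equiv} collects the tools from equivariant intersection theory. Section \ref{D1} treats the equations with vanishing discriminant. Section \ref{D2} treats the non-minimal equations and proves Theorem \ref{main}. Theorems \ref{small} and \ref{K3} are proved in Sections \ref{char23} and \ref{sec:K3}.

\section{Moduli of minimal Weierstrass fibrations}\label{moduli}

In this Section we write $\cW_N$ as a quotient and parametrize the non-minimal equations. The ground field has arbitrary characteristic $p\geq0$.

\subsection{Basic notation}
Let $\cL=\mathcal O_{\bP^1}(N)$ and $G=\operatorname{Aut}(\bP^1,\cL)$. Let $T\subset G$ be the torus fixing $0$ and $\infty$, let $z$ be an affine coordinate on $\bP^1$, and put $V_d=H^0(\bP^1,\cL^d)$. We consider Weierstrass equations
\[
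y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_d\in V_d,
\]
and substitutions $x\mapsto x+r$, $y\mapsto y+sx+t$ with $(s,r,t)\in V_1\times V_2\times V_3$. Put $B=\{1,2,3\}$ if $p=2$, $B=\{2\}$ if $p=3$, and $B=\emptyset$ otherwise. Let
\[
V=\bigoplus_{d\in B\cup\{4,6\}}V_d,\qquad U=\prod_{d\in B}V_d
\]
be the corresponding space of equations and unipotent group of substitutions.

Write $v$ for the order of vanishing at a geometric point of $\bP^1$. An equation is \emph{non-minimal} at that point if an element of $U$ carries it to an equation with $v(a_d)\geq d$ for all $d$. Let $\Delta^1\subset V$ be the locus where the discriminant vanishes identically, let $\Delta^2$ be the locus of equations that are non-minimal somewhere, and put $\Delta=\Delta^1\cup\Delta^2$.

\begin{Prop}\label{quot}
We have $\cW_N\simeq[(V\smallsetminus\Delta)/U\rtimes G]$, and hence $\ch^*(\cW_N)\simeq\ch_G^*(V\smallsetminus\Delta)$.
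\end{Prop}

\begin{proof}
For $p\neq2,3$ this is \cite[Section 2]{CDI}. In general, consider a family of Weierstrass fibrations over a conic bundle, with fundamental line bundle $\cL$. Weierstrass coordinates exist locally on the conic bundle, and they form a torsor under the substitutions $(s,r,t)$ \cite[Section 1]{De}. This sheaf of groups is an iterated extension of $\cL,\cL^2,\cL^3$, which have no $H^1$ on the fibers. So coordinates exist locally on the base. For $p=3$, completing the square leaves only $r$. This gives the presentation. Finally, $[(V\smallsetminus\Delta)/G]\to\cW_N$ is an iterated affine bundle.
\end{proof}

\subsection{Non-minimal equations}
For $1\le k\le N$, let $\bP_k$ be the space of effective divisors of degree $k$ on $\bP^1$. For $D\in\bP_k$, define $V(D)\subset V$ and $U(D)\subset U$ by replacing $\cL$ with $\cL(-D)$. Let $Z_k\to\bP_k$ be the iterated affine bundle with fibers $U\times^{U(D)}V(D)$. It has a $G$-equivariant map $\iota_k:Z_k\to V\times\bP_k$, with image in $\Delta^2\times\bP_k$. For $p\neq2,3$ this is the inclusion of a subbundle.

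\begin{Lemma}\label{Zk}
The map $\iota_k$ is finite and injective on geometric points. If $D$ is reduced and an equation $a$ is non-minimal at every point of $D$, then $(a,D)$ lies in its image.
\end{Lemma}

\begin{proof}
A substitution between two equations of $V(D)$ lies in $U(D)$. Indeed, the transformation formulas for $b_6,b_8,a_2,a_6$ show in turn that $r,s,t$ are integral; see the proof of \cite[Proposition VII.1.3]{Si}. This gives injectivity. The central $\bG_m\subset G$ acts with positive weights on the fibers of source and target, and the preimage of the zero section is set-theoretically the zero section. Hence $\iota_k$ is finite. The maps $V_d\to H^0(\cL^d|_{dD})$ are onto, so $U/U(D)\to\prod_{\zeta\in D}U/U(\zeta)$ is bijective for reduced $D$. This proves the last claim.
\end{proof}

\section{Equivariant intersection theory}\label{equiv}

In this Section we reduce the problem to computations in $S$, and we give a test for membership in an ideal. The letter $\ell$ denotes a prime, $v_\ell$ its valuation, and a subscript $(\ell)$ localization at $\ell$.

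\subsection{Passing to the torus}
The group $G$ is $\mathrm{GL}_2$ for $N$ odd and $\bG_m\times\mathrm{PGL}_2$ for $N$ even. We identify
\[
\ch^*(BT)=\ch_G^*(\bP^1)=S,\qquad \lambda=c_1(\cL),\qquad \psi=c_1(\omega_{\bP^1}).
\]
A class $g\in\ch^*_G(\bP^1)$ restricts to $g$ at $0$ and to $\bar g$ at $\infty$. The weights of $V_d$ are $d\lambda+i\psi$ for $0\le i\le dN$, so its Euler class is $e_d$.

We have $\ch^*(BG)=R$ if $p\neq2$ \cite{Pa,MV}. The $c_i$ are the Chern classes of $H^0(\cL\otimes\omega^{(N-1)/2})$ for $N$ odd. For $N$ even they are those of $H^0(\omega^\vee)$, and $\tau_1=c_1(H^0(\cL\otimes\omega^{N/2}))$. Restriction to $T$ is the identity on $R_0$ and kills $c_3$.

The ring $S$ is free over $R_0$ on $1,h$, and $h$ has degree $\partial h\in\{1,2\}$ on $\bP^1$. It follows that pushforward from $\bP^1$ to a point is $\partial$. It also follows that the kernel of $\ch_G^*(X)\to\ch^*_T(X)=\ch^*_G(X\times\bP^1)$ is killed by $2$. In particular $\ch^*(BG)[\frac12]=R[\frac12]$ for $p=2$ as well.

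Let $I\subset\ch^*(BG)$ and $I^T\subset S$ be the images of $\ch_*^G(\Delta)$ and $\ch_*^T(\Delta)$. By excision, $I$ is the ideal of relations of $\cW_N$. Put
\[
J=(r_9,r_{10})=\partial(FS)\subset R,\qquad J^T=(F,\partial F)\subset S .
\]
Let $\ell$ be odd. Since $\partial(hg)=\bar h\,\partial g+(\partial h)g$, the remarks above give
\begin{equation}\label{eq:descent}
I_{(\ell)}=R_{(\ell)}\cap I^T_{(\ell)},\qquad (\partial g,\partial(hg))S_{(\ell)}=(g,\partial g)S_{(\ell)}\quad\text{for }g\in S .
\end{equation}
By freeness, elements of $R$ that generate $I^T_{(\ell)}$ also generate $I_{(\ell)}$. At the prime $2$ we use the following.

\begin{Lemma}\label{noc3}
If $p\neq2$, then $I\subset R_0$. Thus every element of $I$ equals its image in $S$.
\end{Lemma}

\begin{proof}
We may assume that $N$ is even and the field is algebraically closed. Let $E\subset G$ be generated by $-1\in\bG_m$, $z\mapsto-z$ and $z\mapsto1/z$. Then $\ch^*(BE)/2=\bF_2[u_0,u_1,u_2]$. The vector fields $z\partial_z$ and $(1\pm z^2)\partial_z$ span the three nontrivial characters of the Klein group. So $\tau_1,c_2,c_3$ restrict to
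\[
u_0,\qquad u_1^2+u_1u_2+u_2^2,\qquad u_1u_2(u_1+u_2),
\]
which are algebraically independent. On the other hand, $E$ fixes the equation
\[
y^2=x^3+x\prod_{i=1}^N(z^4+\alpha_iz^2+1),
\]
which lies outside $\Delta$ for general $\alpha_i$. Hence $I$ restricts to zero on $BE$, and $I\subset2R\subset R_0$.
\end{proof}

\subsection{Relations attached to points}\label{points}
Let $\Gamma$ be $G$ or $T$, and compute equivariant Chow groups in a given degree on a mixed space $\Delta_\Gamma$ as in \cite{EG}. By a \emph{point} of $\Delta$ we mean a morphism $\xi:\operatorname{Spec}K\to\Delta_\Gamma$, where $K$ has finite degree $n$ over the residue field of the image. Its class $[\xi]\in\ch^*_\Gamma(V)$ is $n$ times the class of the closure of the image. These classes generate $I$, respectively $I^T$.

A point gives a Weierstrass equation on a conic over $K$, and the conic is $\bP^1_K$ if $\Gamma=T$. If $Y\to\Delta$ is proper and equivariant, and the equation lifts to $Y$ over an extension of degree $m$, then $m[\xi]$ is a pushforward from $Y$.

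Suppose that $\xi$ lies outside $\Delta^1$. Choose a closed point $\mathfrak p$ of the conic at which the equation is geometrically non-minimal. Let $k$ and $q$ be its separable and inseparable degrees. The discriminant vanishes there to order at least $12$, so $k\le N$. After an extension of $K$ of degree $k$, there is such a point of separable degree one. Therefore:
\begin{equation}\label{eq:k}
\text{after localizing at $\ell$, it suffices to consider points with $k=1$ or $\ell\mid k$.}
\end{equation}

\subsection{Localization modulo a local class}
Let $q$ be $1$ or a power of $p$. Let $\bP_{q,k}$ be the projective space of forms $H$ of degree $k$ in the $q$-th powers of the homogeneous coordinates, so that $\bP_{1,k}=\bP_k$. For $\gamma\in\ch^*_T(\bP_{q,k})$, let $\gamma_j\in S$ be its restriction to the monomial vanishing to order $qj$ at $0$. The localization formula \cite[Theorem 2]{EGloc} gives
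\begin{equation}\label{eq:loc}
k!\,(q\psi)^k\pr_*(\gamma\eta)=\sum_{j=0}^k(-1)^j\binom kj\gamma_j\eta_j ,
\end{equation}
where $\pr$ is the map to a point. If $k=1$ and $\gamma_0=\bar\gamma_1$, we may take for $\eta$ the unit and the class of a fixed point, and we find
\begin{equation}\label{eq:k1}
\pr_*\bigl(\gamma\cdot\ch^*_T(\bP_{q,1})\bigr)=\bigl(\gamma_1,\tfrac1q\partial\gamma_1\bigr)\subset S .
\end{equation}
For larger $k$, the $\gamma_j$ with $j\geq1$ will have a common factor $P$. We will then apply the next Lemma to \eqref{eq:loc}.

\begin{Lemma}\label{division}
Let $P,X,f\in S_{(\ell)}$, with $P$ coprime to $\ell\psi$. Suppose that $M\psi^kf\equiv\bar PX\pmod P$ for integers $M\neq0$ and $k\geq1$. If $X\in(P,M\psi^{k-1})$, then $f\in(P,\partial P)$. The converse holds if $P$ and $\bar P$ are coprime.
\end{Lemma}

\begin{proof}
We have $\bar P\equiv\psi\,\partial P\pmod P$. So for every $g$,
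\[
M\psi^k(f-g\,\partial P)\equiv\bar P\,(X-M\psi^{k-1}g)\pmod P .
\]
Both claims follow from unique factorization in $S_{(\ell)}$.
\end{proof}

The polynomial $F$ has content $576$. After setting $\psi=1$, the roots of $F$ and $\bar F$ are given by
\begin{equation}\label{eq:roots}
12\lambda=-s\quad\text{and}\quad12\lambda=s-12N,\qquad s\in\Sigma=(0,0,2,3,4,6,6,8,9,10).
\end{equation}
Since $N\geq2$, the polynomials $F$ and $\bar F$ are coprime in $S_{(\ell)}$ for every $\ell\geq5$.

\section{Relations coming from $\Delta^1$}\label{D1}

In this Section we show that $\Delta^1$ contributes nothing beyond $J$, except for the class of the quasi-elliptic equations when $p=2,3$. Put $\delta=e_4e_6/e_2$. Put $Q=e_1e_3$ if $p=2$, $Q=e_2e_4$ if $p=3$, and $Q=0$ otherwise.

\begin{Lemma}\label{Delta1}
For either $G$ or $T$, the ideal of pushforwards from $\Delta^1$ is generated by classes whose images in $S$ are $\delta$ and $Q$.
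\end{Lemma}

\begin{proof}
We extend the argument of \cite[Section 4]{CDI}. Define an equivariant map $V'\to\Delta^1$ as follows.
\begin{itemize}
\item For $p\neq2,3$, send $b\in V'=V_2$ to $(a_4,a_6)=(-3b^2,2b^3)$.
\item For $p=3$, send $(a_2,r)\in V'=V_2\oplus V_2$ to $y^2=(x-r)^3+a_2(x-r)^2$.
\item For $p=2$, send $(a_1,b,r,t)\in V'=V_1\oplus V_2\oplus V_2\oplus V_3$ to the translate of $y^2+a_1xy=x^3+bx^2$ that is singular at $(r,t)$.
\end{itemize}
The weights are positive and only $0$ maps to $0$, so the map is finite. Pushforwards from $V'$ are the multiples of the pushforward of $1$. Pushing forward the class of the origin shows that the latter is $e(V)/e(V')=\delta$ in $S$.

The equations of $\Delta^1$ with $a_2=0$ (for $p=3$) or $a_1=0$ (for $p=2$) form the linear subspace $a_2=a_4=0$, respectively $a_1=a_3=0$. Its class is $Q$. Every other nonzero equation of $\Delta^1$ over a field $K$ lifts to $V'$ over $K$. In the three cases, the lift is determined by
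\[
b=-3a_6/2a_4;\qquad r=a_4/a_2;\qquad r=a_3/a_1,\quad t=(r^2+a_4)/a_1 .
\]
These rational sections are integral over the $a_d$, hence regular. Now apply Section \ref{points}.
\end{proof}

\begin{Prop}\label{deltaJ}
We have $\delta\in J$.
\end{Prop}

\begin{proof}
Put $u=[2]_2$, which divides $F$. Then $\delta=(F/u)\,\overline{(F/u)}\,C$, where
\[
C=3^{2N-3}\prod_{4\le i\le4N-4}(4\lambda+i\psi)\prod_{6\le i\le6N-6,\ 3\nmid i}(6\lambda+i\psi).
\]
If $C=\partial(ug)$, then $\delta=\partial\bigl(F\,\overline{(F/u)}\,g\bigr)\in J$. For $N=2$ we have $C=12(\lambda+\psi)=\partial u$.

Let $N\geq3$. Put $\alpha_i=2\lambda+i\psi$ and $\beta_i=\bar\alpha_i$, so that $u=\alpha_0\alpha_1$ and $\bar u=\beta_0\beta_1$. Then
\[
\alpha_i+\beta_j=4\lambda+(2N+i-j)\psi,\qquad 2\alpha_i+\beta_i=6\lambda+(2N+i)\psi .
\]
Choose $i\in\{0,1\}$ with $3\nmid2N+i$. Then $C$ is divisible by
\[
(4\lambda+4\psi)\,(\alpha_0+\beta_1)(\alpha_1+\beta_0)(\alpha_{1-i}+\beta_{1-i})(2\alpha_i+\beta_i).
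\]
Expand the last four factors. A monomial that misses $\alpha_0$ or $\alpha_1$ contains $\beta_0\beta_1$. Hence $C=2(g_1u+g_2\bar u)$ for some $g_1,g_2\in S$. Put $g=g_1+\bar g_2$. Since $C$ is invariant, $C=gu+\bar g\bar u=\partial(-\psi gu)$.
\end{proof}

\section{Relations coming from $\Delta^2$}\label{D2}

In this Section we compare the relations from $\Delta^2$ with $J$, one prime at a time, and then prove Theorem \ref{main}.

\subsection{The class of $Z_k$}
Let $\epsilon_k\in\ch^*_G(\bP_k)$ be the Euler class of the bundle with fibers $H^0(\cL^4|_{4D})\oplus H^0(\cL^6|_{6D})$. Note that $\epsilon_1=F$.

\begin{Lemma}\label{power}
The pushforwards from $Z_k$ have images $\pr_*(\epsilon_k\eta)$ in $S$, where $\eta$ ranges over the equivariant Chow ring of $\bP_k$. For $k=1$ they form the ideal $J$ for the group $G$, and $J^T$ for $T$. For every $k$,
\[
k!\,\pr_*(\epsilon_k\eta)\in576^{k-1}J,\quad\text{respectively}\quad576^{k-1}J^T .
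\]
\end{Lemma}

\begin{proof}
The normal bundle $\mathcal N$ of the zero section of $Z_k$ has graded pieces $V(D)$ and $H^0(\cL^d|_{dD})$ for $d\in B$. Pushing forward that section gives
\[
e(\mathcal N)\,\iota_{k*}1=e(V)=e(\mathcal N)\,\epsilon_k .
\]
The class $e(\mathcal N)$ is nonzero at every fixed point, so $\iota_{k*}1=\epsilon_k$ in $\ch_T^*(\bP_k)$. For $k=1$ this also holds for $G$, because $\ch^*_G(\bP^1)=S$ is torsion free. The first two claims follow.

Now pull back along the map $(\bP^1)^k\to\bP_k$, which has degree $k!$. Let $d_{ij}$ be the classes of the diagonals. Filtering $\cL^d|_{dD}$ by the partial sums of $D$ shows that $\epsilon_k$ pulls back to
\[
\prod_{i=1}^kF\Bigl(\lambda_i-\sum_{j<i}d_{ij},\,\psi_i\Bigr).
\]
This is a multiple of $576^{k-1}F(\lambda_1,\psi_1)$. Push forward to the first factor and then to a point.
\end{proof}

\subsection{The primes $\ell\geq5$}
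Suppose that $p\geq5$ and $q=p^e>1$, and put $m_d=\lceil d/q\rceil$. Let $Z_{q,k}\subset V\times\bP_{q,k}$ be the subbundle defined by
\[
H^{m_4}\mid a_4,\qquad H^{m_6}\mid a_6 .
\]
It maps to $\Delta^2$. A point as in Section \ref{points}, with degrees $k$ and $q$, lifts to $Z_{q,k}$ without extending $K$: take for $H$ the equation of $\mathfrak p$. We only consider those $(q,k)$ for which the subbundle is nonzero. In every characteristic we put $Z_{1,k}=Z_k$, with $m_d=d$.

\begin{Prop}\label{redundant}
Let $\ell\geq5$, and suppose that $q=1$ or $\ell=p$. If $\ell\mid k$ or $q\geq\ell^2$, then the $T$-equivariant pushforwards from $Z_{q,k}$ lie in $J^T_{(\ell)}$.
\end{Prop}

\begin{proof}
Let $\gamma$ be the class of $Z_{q,k}$, and put $n_d=\min(kqm_d,dN+1)$. Then $F\mid\gamma_j$ for $j\geq1$, and $\gamma_0=\overline{[n_4]_4[n_6]_6}=\bar FX$ for some $X\in S$. By \eqref{eq:loc} and Lemma \ref{division}, it suffices to prove that the remainder of $X$ on division by $F$, with respect to $\lambda$, is divisible by $k!\,q^k\psi^{k-1}$.

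The remainder is homogeneous and has degree at most $9$ in $\lambda$. So it is divisible by $\psi^{n_4+n_6-19}$. This power is large enough, since $n_4+n_6\geq\max(5k,25)$ in all the cases listed below. We may therefore set $\psi=1$.

Each residue class modulo $\ell$ contains at most $\mu$ roots of $F$, where $\mu=2$ for $\ell\geq7$ and $\mu=3$ for $\ell=5$. The same holds for $\bar F$. Thus $\bZ_{(\ell)}[\lambda]/(F)$ is a product of rings
\[
\Lambda=\bZ_{(\ell)}[y]\Big/\prod_{i\le\mu'}(y+\ell b_i),\qquad\mu'\le\mu,\quad b_i\in\bZ_{(\ell)} .
\]
Put $\mathfrak m=(\ell,y)$. Then $y^{\mu'}\in\ell\,\mathfrak m^{\mu'-1}$, so $\mathfrak m^n\subset\ell^{n-\mu+1}\Lambda$ for $n\geq\mu-1$. At least
\[
\theta=\lfloor n_4/\ell\rfloor+\lfloor n_6/\ell\rfloor
\]
linear factors of $\gamma_0$ lie in $\mathfrak m$, and at most $\mu$ of them belong to $\bar F$. So it is enough to check that
\[
\theta\geq v_\ell(k!\,q^k)+2\mu-1 .
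\]
We use the bound $v_\ell(k!)\le(k-1)/(\ell-1)$.
\begin{itemize}
\item If $q=1$, then $n_d=dk$ and $\theta=10k/\ell\geq v_\ell(k!)+5$.
\item If $q=5$, then $k\geq5$ and $5k\le4N$. So $n_4=5k$ and $n_6\geq15k/2$, and $\theta\geq k+\lfloor3k/2\rfloor\geq k+(k-1)/4+5$.
\end{itemize}
In the remaining cases $q\geq7$. Then $kq\le6N$, so $n_6=kq$ and $n_4\geq2kq/3$.
\begin{itemize}
\item If $q=p\geq7$, then $k\geq7$ and $\theta\geq k+\lfloor2k/3\rfloor\geq k+(k-1)/6+3$.
\item If $q=p^e$ with $e\geq2$, put $\kappa=kp^{e-1}\geq k(e+3)\geq5$. Then $\theta\geq\kappa+\lfloor2\kappa/3\rfloor\geq ke+3k+3\geq ke+(k-1)+5$.\qedhere
\end{itemize}
\end{proof}

\subsection{The inseparable relation}
The remaining family is $Z_{p,1}$, which is nonzero exactly when $p\le6N$. Its class restricts at $0$ to $\Phi=[pm_4]_4[pm_6]_6$. By \eqref{eq:k1} it contributes the relations $\Phi\in FS$ and $\varphi_p=\frac1p\partial\Phi$. In particular $\varphi_p$ has integer coefficients, and $p\varphi_p\in J$.

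\begin{Prop}\label{criterion}
Let $5\le p\le6N$. Then $\varphi_p\in J^T_{(p)}$ if and only if $p\nmid D_N$.
\end{Prop}

\begin{proof}
We have $p\psi\varphi_p\equiv\bar\Phi\pmod F$. By Lemma \ref{division}, $\varphi_p\in J^T_{(p)}$ if and only if $F\bar F$ divides $\bar\Phi$ modulo $p$. For $p=5,7$ this fails, because $\deg\Phi<20$. These primes divide $D_N$, since the indices $s$ in its definition cover all residues modulo $5$ and modulo $7$.

Let $p\geq11$, set $\psi=1$, and work modulo $p$. Up to units, $\overline{[p]_6}=\lambda^p-\lambda$, and $\overline{[p]_4}$ divides $\lambda^p-\lambda$, with equality if $p\le4N+1$. By \eqref{eq:roots}, $F\bar F$ has a root of multiplicity at least $3$ exactly when $12N$ is congruent to an element of
\[
\{0,6\}+\Sigma=\{0,2,3,4,6,8,9,10,12,14,15,16\},
\]
that is, when $p\mid D_N$. In that case $F\bar F\nmid\bar\Phi$. If $p\nmid D_N$ and $p\le4N+1$, then $F\bar F$ divides $\bar\Phi=(\lambda^p-\lambda)^2$.

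Finally, let $p\nmid D_N$ and $p>4N+1$. Then $\overline{[p]_4}=e_4$ is divisible by $[4]_4\overline{[4]_4}$. It remains to see that $[6]_6\overline{[6]_6}$ has simple roots. Otherwise $p\mid6N-i$ for some $0\le i\le10$. Since $2p>6N$, this forces $p=6N-i$ and $i\in\{1,5,7\}$. But then $p$ divides the factor $12N-2i$ of $D_N$.
\end{proof}

\subsection{Proof of the main result}
We first work away from the characteristic.

\begin{Prop}\label{away}
In any characteristic, $I_{(\ell)}=(J,Q)_{(\ell)}$ for every prime $\ell\neq p$.
\end{Prop}

\begin{proof}
By Lemma \ref{noc3} we may compute in $S$. By Section \ref{D1} and Lemma \ref{power}, the right side is contained in the left, and it contains all relations from $\Delta^1$. Take a point outside $\Delta^1$ satisfying \eqref{eq:k}. By Lemma \ref{Zk} it lifts to $Z_k$ over a purely inseparable extension, whose degree is prime to $\ell$. If $k=1$ or $\ell\in\{2,3\}$, the pushforwards from $Z_k$ lie in $J_{(\ell)}$ by Lemma \ref{power}, because $v_\ell(k!)\le k-1$. Otherwise $\ell\geq5$ and $\ell\mid k$, and we use Proposition \ref{redundant} and \eqref{eq:descent}.
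\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equality of ideals can be checked at each prime $\ell$. Proposition \ref{away} handles $\ell\neq p$, since $p\varphi_p\in J$.

Let $\ell=p$. By \eqref{eq:k}, the ideal $I^T_{(p)}$ is generated by $\delta$ and the pushforwards from the $Z_{q,k}$ with $k=1$ or $p\mid k$. Propositions \ref{deltaJ} and \ref{redundant} leave only $Z_{1,1}$ and $Z_{p,1}$. So $I^T_{(p)}$ is generated by $J^T$, together with $\varphi_p$ if $p\le6N$. Both presentations now follow from Proposition \ref{criterion} and \eqref{eq:descent}.

The classes $r_9$ and $r_{10}$ are coprime over $\mathbb Q$, because $F$ and $\bar F$ are. So any homogeneous generating set has elements of degrees $9$ and $10$. If $p\mid D_N$ it needs a third element, because $\varphi_p\notin J$ and $\deg\varphi_p>10$.
\end{proof}

\begin{Remark}\label{rmk:CDI}
The ideal of \cite[Theorem 1.1]{CDI} is generated by $\delta$ and the pushforwards from the $Z_k$. By \eqref{eq:loc} and Lemma \ref{noc3} it does not depend on $p$, so it equals $J$. It is therefore too small when $p\mid D_N$. The reason is that the $Z_k$ need not form an envelope. For example, take $p=7$, $N=2$, and an element $u\in K$ that is not a seventh power. For general forms $\alpha,\beta$ of degrees $1$ and $5$, the equation $y^2=x^3+(z^7-u)(\alpha x+\beta)$ is geometrically non-minimal, but it lifts to no $Z_k$ over $K$.
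\end{Remark}

\section{Characteristics two and three}\label{char23}

In this Section we prove Theorem \ref{small}. Until its last paragraph we assume $p=3$, work $T$-equivariantly, and localize at $3$. Write the equation as $y^2=f(x)$. A point of $Z_1$ consists of an equation, a point $\zeta\in\bP^1$, and a function $r$ modulo $(z-\zeta)^2$, such that
\[
v(a_2)\geq2,\qquad v(f'(r))\geq4,\qquad v(f(r))\geq6 .
\]
We call the non-minimal point $\zeta$ \emph{deep} if $v(a_2),v(a_4)\geq6$, and \emph{shallow} otherwise.

\subsection{Deep points}

\begin{Prop}\label{deep}
The ideal $(P_6,\frac13\partial P_6,\frac19\partial P_9)$ is contained in $I^T$. It contains the class of every point of $\Delta\smallsetminus\Delta^1$ whose equation has a deep non-minimal point.
\end{Prop}

\begin{proof}
In homogeneous coordinates write $a_6=b_0+z_0z_1^2b_1+z_0^2z_1b_2$, where the $b_i$ are forms in $z_0^3,z_1^3$. Let $q=3^e\geq3$ and $H\in\bP_{q,k}$. Put $\tilde H=H^2$ if $q=3$ and $\tilde H=H$ otherwise, and let $3\kappa$ be its degree. For $\kappa\le2N$, let $Y_{q,k}\subset V\times\bP_{q,k}$ be the subbundle on which $\tilde H$ divides $a_2,a_4,b_1,b_2$.

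When $v(a_2),v(a_4)\geq6$, non-minimality means that $a_6$ is a cube modulo $(z-\zeta)^6$. By differentiating, this is equivalent to $v(b_1),v(b_2)\geq6$. So $Y_{q,k}$ maps to $\Delta^2$, and an equation with a deep point $\mathfrak p$ lifts to some $Y_{q,k}$ over $K$. Here $H$ is the equation of $\mathfrak p$, or its cube if $\mathfrak p$ is separable. Outside $\Delta^1$ we have $(a_2,a_4)\neq0$, so $3\kappa\le4N$.

By \eqref{eq:k1}, the families $Y_{3,1}$ and $Y_{9,1}$ give exactly the stated ideal. By \eqref{eq:k}, it remains to treat the cases $3\mid k$ and $q\geq27$. In these cases $\kappa\geq6$ and $\kappa-3\geq ek$.

We use Vandermonde's identity for the products $\langle X\rangle_n=\prod_{0\le i<n}(X+iY)$, namely
\[
\langle X+cY\rangle_n=\sum_i\binom ni\langle X\rangle_i\langle cY\rangle_{n-i}.
\]
For $c\in\bZ$ and $n\geq m$ it gives
\begin{equation}\label{eq:vdm}
\langle X+cY\rangle_n\in\Bigl(\langle X\rangle_m,\ \frac{n!}{(m-1)!}\,Y^{n-m+1}\Bigr).
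\end{equation}

Suppose first that $3\kappa\le2N$, and let $\gamma$ be the class of $Y_{q,k}$. Then $P_6\mid\gamma_j$ for $j\geq1$, and $\gamma_0=\bar P_{3\kappa}$. The quotient $\bar P_{3\kappa}/\bar P_6$ is a product of four progressions. Two of them come from $a_2$ and $a_4$, with step $\psi$ and length $3\kappa-6$; to these we apply \eqref{eq:vdm} with $m=6$. The other two come from $b_1$ and $b_2$, with step $3\psi$ and length $\kappa-2$; to these we apply it with $m=2$. Since $3^{\kappa-3}(\kappa-2)!$ divides $(3\kappa-6)!/5!$, we obtain
\[
\bar P_{3\kappa}/\bar P_6\in\bigl(P_6,\ (\kappa-2)!\,(3\psi)^{\kappa-3}\bigr)\subset(P_6,\ k!\,q^k\psi^{k-1}).
\]
By Lemma \ref{division}, the pushforwards lie in $(P_6,\partial P_6)$.

If $3\kappa>2N$, then $a_2=0$ on $Y_{q,k}$. We run the same argument inside the subspace $a_2=0$, with $P=[6]_4[6]'$ in place of $P_6$. The pushforwards to $V$ then lie in $(e_2P,\partial(e_2P))$. This is contained in $(P_6,\partial P_6)$, because $P_6\mid e_2P$.
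\end{proof}

\subsection{Shallow points}
For $m=3,4$, let $Z(m)\subset Z_1$ be the affine subbundle where $v(a_2)\geq m$ and $v(f'(r))\geq5$. The pushforwards of $Z(3)$ and $Z(4)$ to $V\times\bP^1$ have classes
\begin{equation}\label{eq:Zm}
(2\lambda+2\psi)(4\lambda+4\psi)F=24F_1\qquad\text{and}\qquad24(2\lambda+3\psi)F_1 .
\end{equation}

\begin{Lemma}\label{tate}
Let $\mathfrak p$ be a shallow non-minimal point with separable degree $1$ and inseparable degree $q$. Let $K'$ be the field of definition of the corresponding point of $Z_1$. Then either $K'=K$, or $[K':K]=3$ and one of the following holds:
\begin{enumerate}
\item[(a)] $q=1$ and the point lies in $Z(4)$;
\item[(b)] $q=3$, $v(a_2)=3$, and the point lies in $Z(3)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $w=z-\zeta$ and $r=\rho_0+\rho_1w$. By Lemma \ref{Zk}, $K'=K(\zeta,\rho_0,\rho_1)$ is purely inseparable over $K$. So an element of $K'$ that satisfies a nonzero equation of degree at most $2$ over $K$ lies in $K$. Note also that $v(a_4)\geq\min(4,v(a_2))$, since $f'(r)=a_4+2a_2r$.

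Let $q=1$. Write $f=x^3+\sum_jg_j(x)w^j$, and let $j$ be the first index for which $g_j$ is not constant. Then $2\le j\le5$. If $j\le3$, the coefficient of $w^j$ in $f'(r)$ gives $g_j'(\rho_0)=0$. If $j\geq4$, that coefficient in $f(r)$ gives $g_j(\rho_0)=0$. So $\rho_0\in K$, and we translate to make $\rho_0=0$. Now
\[
f'(r)=a_4+2a_2\rho_1w,\qquad f(r)=\rho_1^3w^3+a_2\rho_1^2w^2+a_4\rho_1w+a_6 .
\]
If $v(a_2)=2$, the first formula gives $\rho_1\in K$. Otherwise $v(a_4)\geq4$, and the second formula gives $\rho_1^3\in K$ and $a_{2,3}\rho_1^2+a_{4,4}\rho_1\in K$. Here $a_{d,i}$ is the coefficient of $w^i$ in $a_d$. So either $\rho_1\in K$, or $a_{2,3}=a_{4,4}=0$ and (a) holds.

Let $q>1$. Orders of elements of $K(z)$ are multiples of $q$, so shallowness forces $q=v(a_2)=3$. Translate $x$ by $a_4/a_2\in K(z)$, which is regular at $\zeta$, to make $a_4=0$. Then $\rho_0=0$ and
\[
a_6\equiv-\rho_1^3w^3-a_2\rho_1^2w^2\pmod{w^6}.
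\]
If $\rho_1\neq0$, then $v(da_6/dz)=4$, which is not a multiple of $3$. So $r=0$, $K'=K(\zeta)$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We claim that $I^T_{(3)}$ is the ideal
\[
A=\bigl(F,\ \partial F,\ Q,\ \partial F_1,\ \lambda F_1,\ \partial(\lambda F_1),\ P_6,\ \tfrac13\partial P_6,\ \tfrac19\partial P_9\bigr).
\]
By Section \ref{D1} and Proposition \ref{deep}, two things remain to be shown. The three generators involving $F_1$ must be relations. The class of every point $\xi$ outside $\Delta^1$ with a shallow point $\mathfrak p$ must lie in $A$. Let $k$ be the separable degree of $\mathfrak p$.

Suppose $k\geq2$. The point of $Z_k$ over $(\xi,\mathfrak p)$ is defined over a purely inseparable extension of $K$. Apply Lemma \ref{tate} over the separable closure to each of the $k$ conjugates of $\mathfrak p$. This shows that the degree of the extension divides $3^k$. By Lemma \ref{power},
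\[
3^kk!\,[\xi]\in9^{k-1}J^T_{(3)} .
\]
Since $v_3(k!)\le k-2$, we get $[\xi]\in J^T_{(3)}$. The same conclusion holds if $k=1$ and $K'=K$.

Consider case (a). Then $3[\xi]$ is a pushforward from $Z(4)$. By \eqref{eq:Zm}, $[\xi]$ lies in the ideal generated by $(2\lambda+3\psi)F_1$ and $\partial((2\lambda+3\psi)F_1)$. Conversely, these two classes are relations. Indeed, locally on $\bP^1$ the substitutions $r\mapsto r+\varepsilon w$ with $\varepsilon^3=0$ define a free action of $\alpha_3$ on $Z(4)$ over $V\times\bP^1$. So $Z(4)$ maps onto its image with degree divisible by $3$. Since $3F_1\in FS$, the two classes generate the same ideal modulo $J^T$ as $\lambda F_1$ and $\partial(\lambda F_1)$.

Consider case (b). Let $Y\subset V\times\bP_{3,1}$ be the image of $Z(3)$ under the Frobenius map $\bP^1\to\bP_{3,1}$. Then $\xi$ lifts to $Y$ over $K$. The open subset $Y^\circ$ where $v(a_2)=3$ is described by the conditions
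\[
H\mid a_2,\qquad \gcd(H,a_2/H)=1,\qquad H\mid a_4,\qquad H^2\mid f(a_4/a_2).
\]
The last condition prescribes $a_6$ modulo $H^2$. So $Y^\circ$ is an affine bundle over an open subset of a vector bundle on $\bP_{3,1}$. The part of $Z(3)$ above it is $Y^\circ\times_{\bP_{3,1}}\bP^1$, so $Z(3)\to Y$ has degree $3$.

It follows that $\ch^T_*(Y)$ is generated over $S$ by $[Y]$, by its product with the class of the fixed point $0$, and by cycles on $Y\smallsetminus Y^\circ$. By \eqref{eq:Zm}, the first two push forward to $8\,\partial F_1$ and $24F_1\in FS$. In particular $\partial F_1$ is a relation. A point of $Y\smallsetminus Y^\circ$ has a non-minimal point of separable degree one with $v(a_2)\geq4$. It is not of type (b), so its class lies in $A$ by the cases already treated. This proves the claim.

By \eqref{eq:descent}, part (1) holds at $\ell=3$. At the other primes it follows from Proposition \ref{away}, because $3F_1$, $9P_6$ and $9P_9$ are multiples of $F$. Part (2) is also Proposition \ref{away}. Finally, let $p\in\{2,3\}$, so that $p\mid D_N$. The relation $Q$ is not divisible by $p$ in $S$, whereas $r_9$ and $r_{10}$ are. Together with Theorem \ref{main}, this proves the last assertion.
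\end{proof}

\section{Torsion and the stack of elliptic K3 surfaces}\label{sec:K3}

In this Section we read off the torsion primes from the presentation, and then specialize to $N=2$.

\begin{Cor}\label{torsion}
Suppose that $p=0$ or $p\nmid D_N$. Then $\ch^*(\cW_N)$ has $\ell$-torsion if and only if $\ell$ divides $12N-s$ for some $0\le s\le20$ with $s\neq1$.
\end{Cor}

\begin{proof}
The primes $2$ and $3$ divide $12N$, and for them $r_9/\ell$ is a nonzero torsion class. Let $\ell\geq5$. By \eqref{eq:descent}, $S_{(\ell)}/(F,\partial F)$ is free of rank two over $\ch^*(\cW_N)_{(\ell)}$. The elements $F$ and $\partial F$ are coprime, so they form a regular sequence. Hence the quotient has $\ell$-torsion exactly when they acquire a common factor modulo $\ell$. This happens exactly when $F$ and $\bar F$ do. By \eqref{eq:roots}, it means that $12N$ is congruent to an element of $\Sigma+\Sigma=\{0,2,3,\dots,20\}$.
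\end{proof}

\begin{proof}[Proof of Theorem \ref{K3}]
The prime factors of $D_2$ are $2,3,5,7,11$. For $N=2$ we have $\lambda=\tau_1-\psi$, and
\[
F=576(\tau_1-\psi)^2(2\tau_1-\psi)^2(3\tau_1-\psi)(3\tau_1-2\psi)(4\tau_1-\psi)(4\tau_1-3\psi)(6\tau_1-\psi)(6\tau_1-5\psi).
\]
Expanding $r_9=(\bar F-F)/\psi$ and $r_{10}=F+\bar F$ with $c_2=-\psi^2$ gives the stated polynomials. The rest follows from Theorem \ref{main} and Corollary \ref{torsion}.
\end{proof}

\begin{Remark}\label{rmk:K3}
Up to sign, $r_9$ and $r_{10}$ agree with the first two relations in \cite[Theorem 1.2(2)]{CDI}. That statement lists two more, $r_{18}$ and $r_{19}$. As printed in the arXiv version, $r_{18}$ is not a relation: the homomorphism to $\bF_{19}$ given by $(\tau_1,c_2,c_3)\mapsto(4,-1,0)$ kills $r_9$ and $r_{10}$, but not $r_{18}$.
\end{Remark}

\end{document}
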